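\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Cau}{{\mathcal C}}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Mergelyan's theorem with nonvanishing polynomials on all compact sets with connected complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact set in the plane with connected complement. We prove that every function that is continuous on $K$, and analytic and nonvanishing in its interior, is a uniform limit of polynomials without zeros on $K$. This settles a conjecture of Andersson and Gauthier, which was known for locally connected $K$ and in some other special cases. As a consequence we determine exactly which functions can be approximated in the Voronin universality theorem. We also show that the polynomials can omit any finite set of values that the function omits in the interior, and that Mergelyan's theorem holds in the chordal metric. This answers questions of Andersson--Rousu and of Nestoridis.
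\end{abstract}

\section{Introduction}

\subsection{Voronin universality}

For a compact set $K\subset\C$ with interior $K^\circ$, let $A(K)$ be the space of continuous functions on $K$ that are analytic in $K^\circ$, and write $\|f\|_K=\sup_K|f|$. The following theorem is due to Voronin \cite{Voronin} for discs centered at $3/4$, and to Bagchi \cite{Bagchi} in general (see \cite[Theorem 1.9]{Steuding}).

\begin{thm}[Voronin, Bagchi]\label{VB}
Let $K$ be a compact subset of the strip $1/2<\Re s<1$ with connected complement. If $f\in A(K)$ has no zeros on $K$, then for every $\varepsilon>0$
\begin{equation}\label{univ}
\liminf_{T\to\infty}\frac1T\operatorname{meas}\Big\{t\in[0,T]:\max_{z\in K}|\zeta(z+it)-f(z)|<\varepsilon\Big\}>0.
\end{equation}
\end{thm}

\subsection{Mergelyan's theorem}

The passage from discs to general sets depends on polynomial approximation, in the following form (\cite{Mergelyan}, see \cite[Theorem 20.5]{Rudin}).

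\begin{thm}[Mergelyan]\label{Mer}
If $K$ is compact with connected complement, then the polynomials are dense in $A(K)$.
\end{thm}

If $f$ has no zeros on $K$, then neither has a polynomial close to $f$. If $f$ has an isolated zero in $K^\circ$, then by Hurwitz's theorem every polynomial close to $f$ has a zero in $K^\circ$. This paper treats the functions that are left.

\section{Allowing zeros on the boundary}

\subsection{The conjectures}

Andersson \cite{And2} proposed the following two statements and proved that they are equivalent.\footnote{The second had also been considered by Gauthier, see \cite[Remark 1]{And2}, and is known as the Andersson--Gauthier conjecture.}

\begin{conj}\label{c1}
In Theorem \ref{VB} it is enough that $f$ has no zeros in $K^\circ$.
\end{conj}

\begin{conj}\label{c2}
If $K$ is compact with connected complement and $f\in A(K)$ has no zeros in $K^\circ$, then $f$ is a uniform limit on $K$ of polynomials without zeros on $K$.
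\end{conj}

Andersson proved the conjectures when $K^\circ$ is empty \cite{And1} or a Jordan domain \cite{And2}. Gauthier \cite{Gauthier} independently treated sets without interior and strictly starlike sets. Chains of Jordan domains were handled by Gauthier--Knese \cite{GK}, trees of Jordan domains and certain other unions by Andersson--Gauthier \cite{AG}, and locally connected compact sets by Khrushchev \cite{Khr}. For general $K$, Danielyan \cite{Dan} showed that every possible zero set on the boundary is the zero set of some function that can be approximated. C.~Bishop and Gauthier, and in greater generality Izzo, showed that approximation by nonvanishing \emph{continuous} functions is always possible, see \cite{Izzo}. These results leave open such sets as the cornucopia, a disc with a thin strip spiralling down to it (see \cite[Section 4]{And2} and \cite{AR}).

\subsection{Main results}

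We prove both conjectures. The results can be stated as equivalences if we admit functions that vanish on whole components of the interior. Note that $f\in A(K)$ has no isolated zeros in $K^\circ$ precisely when, on each component of $K^\circ$, it is either nonvanishing or identically zero.

\begin{thm}\label{main}
Let $K$ be a compact set with connected complement and let $f\in A(K)$. Then $f$ is a uniform limit on $K$ of polynomials without zeros on $K$ if and only if $f$ has no isolated zeros in $K^\circ$.
\end{thm}

\begin{thm}\label{zeta}
Let $K$ be a compact subset of the strip $1/2<\Re s<1$ with connected complement and let $f\in A(K)$. Then \eqref{univ} holds for every $\varepsilon>0$ if and only if $f$ has no isolated zeros in $K^\circ$.
\end{thm}

Theorem \ref{main} is proved in Section \ref{sproof}. Theorem \ref{zeta} follows from it by the argument of \cite[Theorem 4]{And2}.

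\begin{proof}[Proof of Theorem \ref{zeta}]
If $f$ has no isolated zeros in $K^\circ$, take a polynomial $p$ without zeros on $K$ such that $\|p-f\|_K<\varepsilon/2$, and apply Theorem \ref{VB} to $p$ and $\varepsilon/2$.

Conversely, for fixed $\sigma>1/2$ the zeta-function has only $o(T)$ zeros with real part at least $\sigma$ and imaginary part in $[-T,T]$, see \cite[Chapter IX]{Tit}. So the $t$ for which $\zeta(z+it)$ vanishes somewhere on $K$ have density zero. If \eqref{univ} holds for all $\varepsilon>0$, then $f$ is therefore a uniform limit of shifts that have no zeros on $K$, and Hurwitz's theorem applies.
\end{proof}

\section{Proof of the conjectures in the general case}\label{sproof}

We start from any polynomial $P$ close to $f$ and move its zeros out of $K$. Where $f$ is small we only have to keep the function from growing much, while on the set $F$ where $f$ is not small it must stay almost unchanged. There is no bound for the number of zeros of $P$. However, a weighted sum $\sum I(a)$ over the zeros is bounded independently of $P$, where $I(a)$ is the integral over a neighborhood of $F$ of the Green function with pole at $a$. The main step is Lemma \ref{move}, which says that a zero $a$ close to $\partial K$ can be moved arbitrarily near the boundary at a cost that is $o(I(a))$.

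\subsection{Notation and classical results}

From now on $K$ is a nonempty compact set with connected complement. The components of $K^\circ$ are then simply connected, and their boundaries lie in $\partial K$. We write $D(z,\rho)$ for an open disc, $\D=D(0,1)$, $\T=\partial\D$, and $F_\rho=\{z\in\C:\dist(z,F)\le\rho\}$. The area of $X$ is denoted by $|X|$.

If $u$ is a bounded measurable function on a subset of $K$, extended by zero to $\C$, its Cauchy transform
$$\Cau u(z)=\frac1\pi\int\frac{u(y)}{z-y}\,dA(y)$$
is continuous on $\C$ and satisfies $\db\,\Cau u=u$ in the sense of distributions. To estimate it we use
\begin{equation}\label{area}
\int_X\frac{dA(y)}{|z-y|}\le2\sqrt{\pi|X|},
\end{equation}
which follows by comparing $X$ with a disc of the same area centered at $z$. By Weyl's lemma, a continuous function $h$ with $\db h=0$ in the sense of distributions is analytic.

Let $a$ lie in the component $U$ of $K^\circ$ and let $\psi:U\to\D$ be a conformal bijection with $\psi(a)=0$. Put $G(z,a)=-\log|\psi(z)|$ for $z\in U$ and $G(z,a)=0$ for $z\notin U$. This function is nonnegative, continuous and subharmonic on $\C\setminus\{a\}$. If $P\not\equiv0$ is a polynomial with $\|P\|_K\le1$ and $a_1,\dots,a_n$ are its zeros in $K^\circ$, repeated according to multiplicity, then the maximum principle in each component gives
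\begin{equation}\label{jensen}
\sum_{i=1}^nG(z,a_i)\le\log\frac1{|P(z)|},\qquad(z\in K^\circ).
\end{equation}

Let $U_1,U_2,\dots$ be the components of $K^\circ$ and choose Riemann maps $\varphi_j:\D\to U_j$. A star denotes radial limits, and $\nu$ is normalized arc length on $\T$. The image $\omega_j$ of $\nu$ under $\varphi_j^*$ is the harmonic measure of $U_j$ at $\varphi_j(0)$. We need two classical theorems. For the first see \cite{Bishop} and \cite[p.~175]{Carleson}, and for the second see \cite{RS} or \cite[Section VI.5]{Gamelin}.

\begin{thm}[E. Bishop]\label{Bis}
A complex Borel measure on $\partial K$ that annihilates all polynomials is absolutely continuous with respect to $\omega=\sum_j2^{-j}\omega_j$.
\end{thm}

\begin{thm}[Farrell, Rubel--Shields]\label{FRS}
Every bounded analytic function on $K^\circ$ is the pointwise limit on $K^\circ$ of a sequence of polynomials that is uniformly bounded on $K^\circ$.
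\end{thm}

\subsection{From bounded analytic functions to polynomials}

The first lemma is a one-sided version of the usual duality argument. Theorem \ref{Bis} was applied to the present problem in a different way by Danielyan \cite{Dan}.

\begin{lem}\label{dual}
Let $F\subset K$ be compact, let $g\in C(\partial K)$, and let $h$ be bounded and analytic on $K^\circ$. Suppose that for every component $U$ of $K^\circ$ and every $b\in\partial U$
$$\limsup_{U\ni z\to b}\Re h(z)\le\Re g(b),\qquad\text{and}\qquad\lim_{U\ni z\to b}h(z)=g(b)\quad\text{if }b\in F.$$
Then for every $\tau>0$ there is a polynomial $q$ such that $\Re(q-g)<\tau$ on $\partial K$ and $|q-g|<\tau$ on $F\cap\partial K$.
\end{lem}

\begin{proof}
Let $\Gamma\subset C(\partial K)$ be the convex cone of functions $q+u$, where $q$ is a polynomial, $\Re u\ge0$ on $\partial K$, and $u=0$ on $F\cap\partial K$. It suffices to show that $g\in\overline\Gamma$. If not, the Hahn--Banach theorem gives a complex measure $\mu$ on $\partial K$ with
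\begin{equation}\label{sep}
\Re\int g\,d\mu<0\le\Re\int(q+u)\,d\mu
\end{equation}
for all such $q$ and $u$. Taking $u=0$ shows that $\mu$ annihilates the polynomials. Taking $q=0$ and $u$ first purely imaginary and then nonnegative shows that $\mu$ is a nonnegative measure on $\partial K\setminus F$. By Theorem \ref{Bis} we can write $d\mu=\rho\,d\omega$, where $\rho$ is a Borel function with $\rho\ge0$ off $F$. Put $\rho_j=2^{-j}\rho\circ\varphi_j^*$. Then $\sum_j\|\rho_j\|_{L^1(\nu)}<\infty$ and
\begin{equation}\label{pull}
\int u\,d\mu=\sum_j\int_\T(u\circ\varphi_j^*)\rho_j\,d\nu,\qquad(u\in C(\partial K)).
\end{equation}
Let $q_n\to h$ as in Theorem \ref{FRS}, and let $h_j=(h\circ\varphi_j)^*$. The functions $q_n\circ\varphi_j^*$ are bounded uniformly in $n$ and $j$. For fixed $j$ their Fourier coefficients tend to those of $h_j$, so they converge to $h_j$ weak-star in $L^\infty(\nu)$. Taking $u=q_n$ in \eqref{pull} and letting $n\to\infty$ gives $\sum_j\int h_j\rho_j\,d\nu=0$. Hence
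$$\Re\int g\,d\mu=\sum_j\int_\T\Re\big((g\circ\varphi_j^*-h_j)\rho_j\big)\,d\nu.$$
At almost every point where $\varphi_j^*\in F$ we have $g\circ\varphi_j^*=h_j$. At almost every other point we have $\rho_j\ge0$ and $\Re(g\circ\varphi_j^*-h_j)\ge0$. So the right side is nonnegative, which contradicts \eqref{sep}.
\end{proof}

\subsection{Two lemmas in the unit disc}

A Riemann map onto a component of $K^\circ$ need not be uniformly continuous. Our substitute for uniform continuity uses only that the image has finite area. It is an elementary relative of Beurling's capacity estimate \cite{Beurling} for functions with finite Dirichlet integral.

\begin{lem}\label{cover}
Let $\varphi:\D\to K$ be analytic and injective, let $r>0$ and $0<m\le1/2$, and let $S\subset\D$ be a set such that
$$|w|>1-m\quad\text{and}\quad\big|\varphi(w)-\varphi\big((1-m)w/|w|\big)\big|\ge r,\qquad(w\in S).$$
Then $S$ is covered by at most countably many discs $D(\xi_j,3ms_j)$, where $\xi_j\in\T$, $0<s_j\le1$ and $\sum_js_j^{1/4}\le C_0|K|/r^2$. Here $C_0$ is an absolute constant.
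\end{lem}

\begin{proof}
For $k\ge0$ let $m_k=2^{-k}m$ and
$$X_k=\Big\{y\in\D:\frac{m_k}2\le1-|y|\le m_k,\quad m_k|\varphi'(y)|\ge\frac r{(k+1)^2}\Big\}.$$
Let $Y_k$ be a maximal subset of $X_k$ whose points have mutual distances at least $m_k$. The discs $D(y,m_k/2)$ with $y\in Y_k$ are disjoint and lie in $\D$. By the mean value inequality, the integral of $|\varphi'|^2$ over each of them is at least $\pi r^2/(4(k+1)^4)$. Since $\int_\D|\varphi'|^2\,dA\le|K|$, we get
$$\#Y_k\le\frac{4(k+1)^4|K|}{\pi r^2}.$$
Let $w\in S$. The segment from $(1-m)w/|w|$ to $w$ contains a point $y'$ of some $X_k$, since otherwise the integral of $|\varphi'|$ along it would be at most $\sum_{k\ge0}r/(2(k+1)^2)<r$. Choose $y\in Y_k$ with $|y-y'|<m_k$. As $|w-y'|<m_k$ and $1-|y|\le m_k$, we have $w\in D(y/|y|,3m_k)$. We may therefore take as the pairs $(\xi_j,s_j)$ all pairs $(y/|y|,2^{-k})$ with $y\in Y_k$, and $C_0=\frac4\pi\sum_{k\ge0}(k+1)^42^{-k/4}$.
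\end{proof}

The function $E$ in the next lemma is the logarithm of a factor that moves a zero from the origin along a radius. It is made small on $S$ by means of a function with large positive real part, as in Fatou's construction of peak functions.

\begin{lem}\label{disc}
Let $B\ge1$, $0<\delta\le1/4$, $0<l\le\delta/(8B)$ and $\xi\in\T$. Suppose that $S\subset\D$ is covered by a (possibly empty) family of discs $D(\xi_j,ls_j)$, where $\xi_j\in\T$, $0<s_j\le1$ and $\sum_js_j^{1/4}\le B$. Then there is a set $W\subset\T$ of positive length with the following property. If $w_0\in W$ and $0<t<1$, then the segment $[0,tw_0]$ does not meet $S$, and there is an analytic function $E$ on $\D\setminus[0,tw_0]$ such that
\begin{enumerate}
\item[(a)] $E(w)-\int_{[0,tw_0]}\frac{dy}{y-w}$ extends to a bounded analytic function on $\D$;
\item[(b)] $\limsup_{|w|\to1}\Re E(w)\le0$;
\item[(c)] $|E|\le2^{10}B^3\delta^{-2}l$ on $S$, and $|E|\le2^{10}B^3\delta l$ on $S\cap D(\xi,\delta)$.
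\end{enumerate}
\end{lem}

\begin{proof}
Put $\lambda=\delta/(2B)$ and $\kappa=\lambda/(4B)$, so that $l\le\lambda/4$. Let
$$W=\big\{w_0\in\T:|w_0+\xi|<\delta,\ \ |w_0-\xi_j|\ge\lambda s_j^{1/4}\text{ for all }j\big\}.$$
The length of $W$ is at least $2\delta-\pi\lambda B>0$. Fix $w_0\in W$. After a rotation we may assume that $w_0=1$. For $0\le x\le1$ we have $1-x\le|\xi_j-x|$, and hence
\begin{equation}\label{far}
|\xi_j-x|\ge\tfrac12|\xi_j-1|\ge\tfrac12\lambda s_j^{1/4}.
\end{equation}
Define
$$\Phi(w)=\kappa\sum_j\frac{s_j^{1/2}}{1+ls_j-\overline{\xi_j}w},\qquad(w\in\D).$$
The series converges locally uniformly, and each term has positive real part. Since $|1+ls_j-\overline{\xi_j}x|\ge|\xi_j-x|$, it follows from \eqref{far} that
\begin{equation}\label{small}
|\Phi(x)|\le2\kappa B/\lambda=1/2,\qquad(0\le x<1).
\end{equation}
If $w\in\D\cap D(\xi_j,ls_j)$, the $j$th denominator has real part at least $ls_j$ and modulus at most $2ls_j$. Using also \eqref{far} and $l\le\lambda/4$, we get for such $w$
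\begin{equation}\label{large}
\Re\Phi(w)\ge\frac\kappa{4ls_j^{1/2}},\qquad\dist(w,[0,1])\ge\tfrac14\lambda s_j^{1/4}.
\end{equation}
In particular $[0,1]$ does not meet $S$. Now let
$$E(w)=\int_0^t\frac{k_x(w)}{1+\Phi(w)-\Phi(x)}\,dx,\qquad k_x(w)=\frac{1-x}{1+x}\cdot\frac{(1+w)^2}{(x-w)(1-xw)}.$$
By \eqref{small} we have $\Re(1+\Phi(w)-\Phi(x))\ge1/2+\Re\Phi(w)$. Write the integrand as $N_x(w)/(x-w)$. Then $N_x$ is analytic in $\D$ and $N_x(x)=1$, and since $|1-xw|\ge1-x$ we have
\begin{equation}\label{N}
|N_x(w)|\le\frac{|1+w|^2}{1/2+\Re\Phi(w)}\le8.
\end{equation}
For $0\le x\le t$ the function $(N_x(w)-1)/(x-w)$ is thus analytic in $\D$, and by the maximum principle it is bounded by $9/(1-t)$. Integration in $x$ gives (a).

For $|w|=1$ we have
$$k_x(w)=-\frac{1-x}{1+x}\cdot\frac{|1+w|^2}{|1-xw|^2}\le0.$$
As $|w|\to1$, the difference $k_x(w)-k_x(w/|w|)$ tends to zero, uniformly for $0\le x\le t$. Since $1/(1+\Phi(w)-\Phi(x))$ has positive real part and modulus at most $2$, we obtain (b).

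Finally let $w\in S\cap D(\xi_j,ls_j)$. By \eqref{large} and \eqref{N},
$$|E(w)|\le\frac{4ls_j^{1/2}}\kappa\cdot\frac{|1+w|^2}{\dist(w,[0,1])}\le\frac{64\,l}{\kappa\lambda}=2^{10}B^3\delta^{-2}l.$$
If also $|w-\xi|<\delta$, then $|1+w|<2\delta\le1/2$ and $\dist(w,[0,1])\ge1/2$. The first inequality then gives $|E(w)|\le32\delta^2l/\kappa=2^8B^2\delta l$. This proves (c).
\end{proof}

\subsection{Moving one zero}

\begin{lem}\label{move}
Let $F\subset K$ be compact and nonempty, let $r,\eta>0$, and put
$$I(a)=\int_{F_{3r}}G(z,a)\,dA(z),\qquad(a\in K^\circ).$$
There is a compact set $L$, contained in the union of those components of $K^\circ$ that meet $F_r$, such that for every $a\in K^\circ\setminus(L\cup F_{3r})$ there are infinitely many points $b\in\partial K\setminus F$ with the following property. For every $\tau>0$ there are a point $a'\in K^\circ$ with $|a'-b|<\tau$, a polynomial $q$ and a function $\theta\in C(\partial K)$ such that
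\begin{align*}
\frac{z-a'}{z-a}\,e^{q(z)}&=e^{\theta(z)},&&(z\in\partial K),\\
\Re\theta(z)&\le\eta I(a)+\tau,&&(z\in\partial K),\\
|\theta(z)|&\le\eta I(a)+\tau,&&(z\in F\cap\partial K).
\end{align*}
\end{lem}

\begin{proof}
$i)$ \emph{The choice of $L$.} Fix a smooth function $\chi:\C\to[0,1]$ with support in $F_r$ and $\chi=1$ on $F$. Let $d$ be the diameter of $K$, and put
$$B=1+C_0|K|/r^2,\qquad C_1=2^{11}B^3r^{-2}\|\db\chi\|_\C.$$
Choose first $\delta\in(0,1/4]$ and then $\alpha\in(0,\delta]$ so small that
\begin{equation}\label{choice}
C_1\big(\delta\sqrt{|K|}+\delta^{-2}\sqrt\alpha\big)\le\eta,\qquad\frac3{\pi r^2}\big(2\alpha|K|+2d\sqrt{\pi\alpha}\big)\le\frac\delta{8B}.
\end{equation}
Take a compact set $M\subset K^\circ$ with $|K^\circ\setminus M|\le\alpha$.

For $a\in K^\circ$, let $U$ be the component containing $a$, let $\varphi:\D\to U$ be a Riemann map with $\varphi(0)=a$, and let $\psi=\varphi^{-1}$. We claim that $L$ can be chosen so that
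\begin{equation}\label{cluster}
\psi(M\cap U)\subset D(\xi,\alpha)\quad\text{for some }\xi=\xi(a)\in\T
\end{equation}
whenever $a\notin L$ and $U$ meets $F_r$. Only finitely many components meet $M$, so it is enough to consider one component $U$. Fix a conformal bijection $\psi_0:U\to\D$ and put $c=\psi_0(a)$. Up to a rotation,
$$\psi=\frac{\psi_0-c}{1-\bar c\psi_0}=-c+\frac{(1-|c|^2)\psi_0}{1-\bar c\psi_0}.$$
The last term tends to zero uniformly on the compact set $M\cap U$ as $|c|\to1$. So \eqref{cluster} holds for all $a$ outside a compact subset of $U$, and the claim follows.

\smallskip
$ii)$ \emph{Passing to the disc.} Fix $a\in K^\circ\setminus(L\cup F_{3r})$ and put $S=\psi(U\cap F_r)$. Suppose first that $S\ne\emptyset$, and let
$$m=\frac{I(a)}{\pi r^2},\qquad l=3m.$$
By \eqref{cluster} we have $G(z,a)\le-\log(1-\alpha)\le2\alpha$ on $M$. By \eqref{jensen} for the polynomial $(z-a)/d$, we have $G(z,a)\le d/|z-a|$ on $K^\circ$. Thus \eqref{area} gives $I(a)\le2\alpha|K|+2d\sqrt{\pi\alpha}$, and $l\le\delta/(8B)$ by \eqref{choice}.

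If $z\in U\cap F_{2r}$, the closed disc with center $z$ and radius $r$ lies in $F_{3r}$, and so does not contain $a$. By subharmonicity,
$$0<1-|\psi(z)|<G(z,a)\le m,\qquad(z\in U\cap F_{2r}).$$
It follows that $m>0$, that $|w|>1-m$ on $S$, and that $\varphi$ maps the circle $|w|=1-m$ into the complement of $F_{2r}$. Since $\varphi(S)\subset F_r$, Lemma \ref{cover} applies to $S$. Hence the hypotheses of Lemma \ref{disc} hold, with $\xi$ as in \eqref{cluster}. If $S=\emptyset$, they hold trivially with $l=\delta/(8B)$ and $\xi=1$.

Let $W$ be the set given by Lemma \ref{disc}. By Fatou's theorem the limit $b=\varphi^*(w_0)\in\partial K$ exists for almost every $w_0\in W$. By the uniqueness theorem of F. and M. Riesz, $\varphi^*$ takes each value only on a null set, so infinitely many points $b$ arise in this way. None of them is in $F$, because $\varphi(tw_0)\notin F_r$ for $0<t<1$. Fix such a $w_0$ and $b$. Given $\tau>0$, choose $t$ so that $a'=\varphi(tw_0)$ satisfies $|a'-b|<\tau$, and let $E$ be as in Lemma \ref{disc}.

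\smallskip
$iii)$ \emph{Returning to $K$.} The arc $\gamma=\varphi([0,tw_0])$ from $a$ to $a'$ is a compact subset of $U\setminus F_r$. The function
$$\ell(z)=\int_\gamma\frac{dy}{y-z}$$
is analytic off $\gamma$ and satisfies $e^{\ell(z)}=(z-a')/(z-a)$. Define $\widetilde E=E\circ\psi$ on $U\setminus\gamma$ and $\widetilde E=0$ on $K^\circ\setminus U$. We have
$$\ell(\varphi(w))-\int_{[0,tw_0]}\frac{dy}{y-w}=\int_{[0,tw_0]}\Big(\frac{\varphi'(y)}{\varphi(y)-\varphi(w)}-\frac1{y-w}\Big)\,dy,$$
and the integrand on the right is analytic in $\D\times\D$ since $\varphi$ is injective. By Lemma \ref{disc}(a), $\widetilde E-\ell$ therefore extends analytically across $\gamma$, and $\widetilde E$ is bounded outside every neighborhood of $\gamma$.

We now remove $\widetilde E$ on $F$ by Vitushkin's localization method (see \cite[Chapter VIII]{Gamelin}). Let $v$ be the Cauchy transform of the function $\widetilde E\,\db\chi$ on $U\cap F_r$. If $S=\emptyset$, then $v=0$. Otherwise we use the second bound of Lemma \ref{disc}(c) on $M$, which is allowed by \eqref{cluster}, and the first bound off $M$. With \eqref{area}, \eqref{choice} and $l=3I(a)/(\pi r^2)$ this gives
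$$|v|\le\frac2{\sqrt\pi}\,\|\db\chi\|_\C\,2^{10}B^3l\,\big(\delta\sqrt{|K|}+\delta^{-2}\sqrt\alpha\big)\le\eta I(a).$$
In both cases, then,
\begin{equation}\label{vbound}
\|v\|_\C\le\eta I(a).
\end{equation}
Put
$$g=v-\ell\quad\text{on }\C\setminus\gamma,\qquad h=g+(1-\chi)\widetilde E\quad\text{on }K^\circ\setminus\gamma.$$
Then $\db h=\db v-\widetilde E\,\db\chi=0$. Near $\gamma$ we have $h=v+(\widetilde E-\ell)$, and $v$ is analytic there. So $h$ extends to a bounded analytic function on $K^\circ$.

The function $g$ is continuous near $\partial K$. Let $z$ tend to a boundary point of a component of $K^\circ$ from within that component. Then $\limsup\Re\big((1-\chi(z))\widetilde E(z)\big)\le0$, by Lemma \ref{disc}(b) if the component is $U$ and trivially otherwise. If the boundary point is in $F$, then $(1-\chi(z))\widetilde E(z)\to0$. Lemma \ref{dual} now gives a polynomial $q$ with $\Re(q-g)<\tau$ on $\partial K$ and $|q-g|<\tau$ on $F\cap\partial K$. By \eqref{vbound}, the function
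$$\theta=q+\ell=(q-g)+v$$
has the required properties.
\end{proof}

\subsection{Moving all zeros}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by Hurwitz's theorem. Suppose that $f$ has no isolated zeros in $K^\circ$. The case $f\equiv0$ is trivial, so we may assume that $\|f\|_K=1/2$. Let $0<\varepsilon<1/2$ and
$$F=\{z\in K:|f(z)|\ge\varepsilon\}.$$
Choose $r>0$ so that $|f|\ge\varepsilon/2$ on $K\cap F_{3r}$, and $\eta>0$ so that $\eta|K|\log(4/\varepsilon)\le\varepsilon$. Let $L$ be given by Lemma \ref{move}. On a component of $K^\circ$ that meets $F_r$ the function $f$ is not identically zero, and hence it has no zeros there. In particular it has no zeros on $L$. By Theorem \ref{Mer} there is a polynomial $P$ without zeros on $L$ such that
$$\|P-f\|_K<\varepsilon/4.$$
Then $\|P\|_K\le1$, and $|P|\ge\varepsilon/4$ on $K\cap F_{3r}$. Let $a_1,\dots,a_n$ be the zeros of $P$ in $K^\circ$, repeated according to multiplicity. They lie outside $L\cup F_{3r}$. Integrating \eqref{jensen} over $K^\circ\cap F_{3r}$ gives
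\begin{equation}\label{total}
\eta\sum_{i=1}^nI(a_i)\le\eta|K|\log(4/\varepsilon)\le\varepsilon.
\end{equation}

For each $i$ choose a point $b_i\in\partial K\setminus F$ for $a_i$ as in Lemma \ref{move}, in such a way that $b_1,\dots,b_n$ are distinct. For $\tau>0$ let $a_i'$, $q_i$ and $\theta_i$ be given by the lemma. Let $c_i$ be a point of $\partial K$ nearest to $a_i'$, so that $|c_i-a_i'|<\tau$, and put
$$R(z)=\prod_{i=1}^n\frac{z-c_i}{z-a_i'}=\prod_{i=1}^n\Big(1+\frac{a_i'-c_i}{z-a_i'}\Big).$$
On $\partial K$ the $i$th factor has modulus at most $2$. As $\tau\to0$, it tends to $1$ uniformly outside any fixed neighborhood of $b_i$. The points $b_i$ have neighborhoods that are disjoint from each other and from $F$. We can therefore fix $\tau$ so small that $n\tau\le\varepsilon$ and
\begin{equation}\label{R}
|R|\le3\quad\text{on }\partial K,\qquad|R-1|\le\varepsilon\quad\text{on }F\cap\partial K.
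\end{equation}
By \eqref{total}, the sum $\theta=\sum_i\theta_i$ satisfies
\begin{equation}\label{theta}
\Re\theta\le2\varepsilon\quad\text{on }\partial K,\qquad|\theta|\le2\varepsilon\quad\text{on }F\cap\partial K.
\end{equation}
Now let
$$P_1(z)=P(z)\prod_{i=1}^n\frac{z-c_i}{z-a_i},\qquad q=\sum_{i=1}^nq_i,\qquad H=P_1e^q.$$
Then $P_1$ is a polynomial without zeros in $K^\circ$, and $H=PRe^\theta$ on $\partial K$. On $F\cap\partial K$, \eqref{R} and \eqref{theta} give
$$|H-P|\le|R-1|\,|e^\theta|+|e^\theta-1|\le7\varepsilon.$$
On $\partial K\setminus F$ we have $|P|\le5\varepsilon/4$, and so $|H-P|\le(3e+1)|P|\le12\varepsilon$. Thus $|H-f|<13\varepsilon$ on $\partial K$, and by the maximum principle $\|H-f\|_K<13\varepsilon$.

We finish as in \cite{And1}. Each zero of $P_1$ on $\partial K$ is a limit of points outside $K$, so by moving these zeros slightly we get polynomials without zeros on $K$ that tend to $P_1$ uniformly on $K$. The Taylor polynomials of $e^q$ tend to $e^q$ uniformly on $K$, and those of high degree have no zeros there. A suitable product $p$ of two such polynomials has no zeros on $K$ and satisfies $\|p-f\|_K<13\varepsilon$.
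\end{proof}

\section{Two further versions of Mergelyan's theorem}

\subsection{Omitting several values}

Andersson and Rousu \cite[Question 1]{AR} asked whether the value $0$ in Conjecture \ref{c2} can be replaced by a set with two elements, by a finite set, or by a countable set. They proved this when $K^\circ$ consists of finitely many Jordan domains with disjoint closures, and left it open already for two values and two tangent discs. The answer is yes for finite sets and no for countable sets. The correction term in the following proof is a simple instance of the sprays used in Oka theory.

\begin{thm}\label{finite}
Let $K$ be a compact set with connected complement and let $\Lambda\subset\C$ be finite. If $f\in A(K)$ and $f(K^\circ)\cap\Lambda=\emptyset$, then $f$ is a uniform limit on $K$ of polynomials $p$ with $p(K)\cap\Lambda=\emptyset$.
\end{thm}

\begin{proof}
Let $\Lambda=\{\lambda_1,\dots,\lambda_n\}$ with $n\ge1$, and let $\Pi(w)=\prod_i(w-\lambda_i)$. Choose $\rho>0$ so that the compact sets $X_i=\{z\in K:|f(z)-\lambda_i|\le2\rho\}$ are disjoint. Take smooth functions $\chi_i\ge0$ on $\C$ such that $\sum_i\chi_i=1$ and $\chi_i=1$ near $X_i$.

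Let $0<\varepsilon<\rho$. Theorem \ref{main} applied to $f-\lambda_i$ gives a polynomial $p_i$ that omits $\lambda_i$ on $K$ and satisfies $\|p_i-f\|_K<\varepsilon$. Put $g=\sum_i\chi_ip_i$, so that $\|g-f\|_K<\varepsilon$. We have $g=p_i$ near $X_i$ and $|g-\lambda_i|>\rho$ on $K\setminus X_i$, so $\Pi(g)$ has no zeros on $K$. On $K$ we have $\db g=\sum_i(p_i-f)\db\chi_i$. This vanishes on $\bigcup_iX_i$, while $|\Pi(g)|\ge\rho^n$ on the rest of $K$. Hence $\beta=\db g/\Pi(g)$ satisfies $\|\beta\|_K=O(\varepsilon)$ as $\varepsilon\to0$.

By \eqref{area}, $\Cau$ is a bounded operator on $C(K)$. For small $\varepsilon$ the contraction principle therefore gives a solution $u\in C(K)$ of
$$u=-\Cau\big(\beta(1+\Pi'(g)u)\big),$$
and $\|u\|_K=O(\varepsilon)$. Let $H=g+\Pi(g)u$. In $K^\circ$ we have
$$\db H=(1+\Pi'(g)u)\,\db g+\Pi(g)\,\db u=0.$$
Thus $H\in A(K)$ and $\|H-f\|_K=O(\varepsilon)$. For small $\varepsilon$, none of the functions
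$$H-\lambda_i=(g-\lambda_i)\Big(1+u\prod_{j\ne i}(g-\lambda_j)\Big)$$
has a zero on $K$. It remains to apply Theorem \ref{Mer} to $H$.
\end{proof}

\begin{example}\label{ex}
Theorem \ref{finite} fails for countable sets. Let
$$K=\{z:|z+1|\le1\}\cup\{z:|z-1|\le1\},\qquad f(z)=z,\qquad\Lambda=(\Q+i\Q)\setminus K^\circ.$$
Suppose that a polynomial $p$ omits $\Lambda$ on $K$ and that $\|p-f\|_K<1$. Then $\Re p(-1)<0<\Re p(1)$, so $p$ is not constant. The open set $p(K^\circ)\setminus K$ contains no point of $\Q+i\Q$ and must be empty. Hence $p(K)\subset K$. The connected set $p(K)$ meets the imaginary axis, and the only point of $K$ on that axis is $0$. Since $0\in\Lambda$, this is a contradiction.
\end{example}

\subsection{The chordal metric}

The chordal metric on $\C\cup\{\infty\}$ is the continuous extension of
$$\frac{|w-w'|}{\sqrt{1+|w|^2}\sqrt{1+|w'|^2}}.$$
It is at most the Euclidean distance, and $w\mapsto1/w$ is an isometry. Nestoridis \cite{Nes} asked whether the following statement holds (see also \cite[Section 5]{ABGMN}). It was proved for closed discs in \cite{Nes} and for closed Jordan domains by Nestoridis--Papadoperakis \cite{NP}.

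\begin{thm}\label{chordal}
Let $K$ be a compact set with connected complement. A function $f:K\to\C\cup\{\infty\}$ is a uniform limit of polynomials in the chordal metric if and only if it is continuous and, on each component of $K^\circ$, is either finite and analytic or identically $\infty$.
\end{thm}

\begin{proof}
The necessity follows from Hurwitz's theorem. For the sufficiency it is enough, by Theorem \ref{Mer}, to approximate $f$ by functions in $A(K)$. We may assume that $X=\{z\in K:|f(z)|\ge1\}$ is nonempty. Let $K_1$ be the union of $X$ and the bounded components of $\C\setminus X$. Then $K_1$ is a compact subset of $K$ with connected complement, and $\partial K_1\subset X$.

Since $|f|\ge1$ on $\partial K_1$, the zeros of $f$ in $K_1$ form a compact subset of $K_1^\circ$, and $f$ does not vanish identically on any component of $K_1^\circ$. So there are only finitely many such zeros. Let $Q$ be the monic polynomial with exactly these zeros and the same multiplicities. Then $Q/f$ belongs to $A(K_1)$ and has no isolated zeros in $K_1^\circ$. By Theorem \ref{main} it is a uniform limit on $K_1$ of polynomials $p_n$ without zeros on $K_1$. Put $g_n=Q/p_n$. As $Q$ has no zeros on $X$, we have $1/g_n\to1/f$ uniformly on $X$. Thus $g_n\to f$ uniformly on $X$ in the chordal metric, and uniformly in the Euclidean metric on $Y=\{z\in K:1\le|f(z)|\le2\}$.

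Take a smooth function $\chi:\C\to[0,1]$ that is $0$ near $\{z\in K:|f(z)|\le1\}$ and $1$ near $\{z\in K:|f(z)|\ge2\}$. On $K$ define
$$f_n=\chi g_n+(1-\chi)f-\Cau\big((g_n-f)\db\chi\big),$$
where each product is taken to be zero at points where its factor $\chi$, $1-\chi$ or $\db\chi$ vanishes. Then $f_n$ is finite and continuous on $K$ and $\db f_n=0$ in $K^\circ$, so $f_n\in A(K)$. Since $\db\chi=0$ on $K\setminus Y$, the Cauchy transform tends to zero uniformly. The sum of the other two terms equals $f$ where $|f|\le1$, equals $g_n$ where $|f|\ge2$, and tends to $f$ uniformly on $Y$. Hence $f_n\to f$ uniformly on $K$ in the chordal metric.
\end{proof}

\section{Open problems}

The proof of Theorem \ref{main} gives no bound for the degree of the approximating polynomial, because Lemma \ref{dual} rests on the Hahn--Banach theorem. One would like to know how much the requirement of having no zeros can slow down the approximation, in terms of the modulus of continuity of $f$ and the geometry of $K$.

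There is also a gap between Theorem \ref{finite} and Example \ref{ex}. The set $\Lambda$ in the example is dense in the complement of $K$, while the proof of the theorem needs a nonzero analytic function that vanishes on $\Lambda$. We do not know whether the theorem holds for all compact countable sets $\Lambda$.

\end{document}
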